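\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Sharp Brooks-Type Bounds on Proportional Choice Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proportional choice number $\chi_{pc}(G)$ is the least list size that guarantees a proper list coloring of $G$ in which each color is used in proportion to the number of lists containing it. Mudrock proved that $\chi_{pc}(G)\leq 2^{\chi'(G)}$, and Grace and Mudrock then proved that $\chi_{pc}(G)\leq \Delta(G)+\col(G)-1\leq 2\Delta(G)$. We show that large complete bipartite subgraphs are the only reason for $\chi_{pc}(G)$ to be close to $2\Delta(G)$. Specifically, if $\beta(G)$ is the largest order of a complete bipartite subgraph of $G$, then
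$\chi_{pc}(G)\leq\max\{\beta(G),\lfloor (7\Delta(G)+2)/4\rfloor\}$, and both terms are best possible. We also characterize the graphs with $\chi_{pc}(G)=2\Delta(G)$. This determines the proportional choice number of every graph of maximum degree 2; in particular, $\chi_{pc}(C_n)=3$ for all $n\geq 3$. The main tool is a new sharp lower bound on the connectivity of independence complexes.
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and undefined notation is that of West~\cite{W01}. The graph with no vertices is allowed as a subgraph. Let $\N=\{1,2,\ldots\}$ and $[m]=\{i\in\N: i\leq m\}$. The maximum degree and chromatic index of $G$ are $\Delta(G)$ and $\chi'(G)$, and the \emph{coloring number} $\col(G)$ is one more than the largest minimum degree of a subgraph of $G$. Disjoint union is denoted by $+$, and $qG$ consists of $q$ disjoint copies of $G$. Given a partition of $V(G)$ into \emph{blocks}, an \emph{independent transversal} is an independent set with exactly one vertex in each block.

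\subsection{Proportional Coloring and Known Bounds}

A proper $k$-coloring is \emph{equitable} when its $k$ color classes differ in size by at most one. Kostochka, Pelsmajer, and West~\cite{KP03} gave a list version of this notion that limits color classes only from above. Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19} gave the following two-sided version.

A \emph{$k$-assignment} $L$ gives each vertex $v$ of $G$ a set $L(v)$ of $k$ colors. Write $\mathcal{L}$ for the union of the lists and $\eta_L(c)$ for the number of lists that contain $c$. A \emph{proportional $L$-coloring} is a proper coloring $f$ with $f(v)\in L(v)$ for all $v$ and
\[
\lfloor \eta_L(c)/k\rfloor\leq |f^{-1}(c)|\leq\lceil \eta_L(c)/k\rceil \qquad\text{for all } c\in\mathcal{L}.
\]
If every $k$-assignment admits such a coloring, then $G$ is \emph{proportionally $k$-choosable}. The least such $k$ is the \emph{proportional choice number} $\chi_{pc}(G)$. We use the next fact without further mention.

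\begin{pro}[\cite{KM19}]
If $k\geq\chi_{pc}(G)$, then $G$ and all of its subgraphs are proportionally $k$-choosable.
\end{pro}

The graphs with $\chi_{pc}(G)\leq 2$ are known.

\begin{thm}[\cite{KM20}]\label{thm: two}
We have $\chi_{pc}(G)\leq 2$ exactly when every component of $G$ is a path on at most five vertices and at most one component has more than two vertices.
\end{thm}

Mudrock~\cite{M26} bounded $\chi_{pc}(G)$ by a function of the maximum degree by proving $\chi_{pc}(G)\leq 2^{\chi'(G)}$. He also found the following examples.

\begin{thm}[\cite{M26}]\label{thm: Kab}
For all $a,b\in\N$, $\chi_{pc}((a+b-1)K_{a,b})=a+b$.
\end{thm}

These led him to conjecture a linear bound, which Grace and Mudrock proved by topological methods. It is the best general bound that we know of.

\begin{thm}[\cite{GM26}]\label{thm: GM}
If $G$ has an edge, then $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$.
\end{thm}

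For a regular graph, Theorem~\ref{thm: GM} gives $2\Delta(G)$. Theorem~\ref{thm: Kab} shows that this value occurs, but only for very special graphs. As with Brooks's theorem, one would like to know which graphs attain the bound, and how far it drops once the evident obstructions are excluded.

\subsection{Outline and Summary of Results}

For a graph $G$ with an edge, let $\beta(G)$ be the largest $a+b$ such that $a,b\in\N$ and $K_{a,b}$ is a (not necessarily induced) subgraph of $G$. Note that $\beta(G)\leq\Delta(G)+\col(G)-1$. For $D\in\N$, let
\[
\tau(D)=\left\lfloor\frac{7D+2}{4}\right\rfloor,
\]
which is the least integer $k$ with $4k\geq 7D-1$. In Section~\ref{upper} we prove our main result.

\begin{thm}\label{thm: main}
If $G$ has an edge, then $\chi_{pc}(G)\leq\max\{\beta(G),\tau(\Delta(G))\}$.
\end{thm}

For example, if a $D$-regular graph does not contain $K_{a,a}$ for some $a\leq 3D/4$, then the bound drops from $2D$ to $\tau(D)$. More generally, Theorem~\ref{thm: main} is strictly stronger than Theorem~\ref{thm: GM} whenever $\Delta(G)+\col(G)-1>\tau(\Delta(G))$, unless $G$ contains $K_{\col(G)-1,\Delta(G)}$. In that case enough disjoint copies of $G$ attain the bound of Theorem~\ref{thm: GM}. We do not improve Theorem~\ref{thm: GM} when $\Delta(G)+\col(G)-1\leq\tau(\Delta(G))$. Proposition~\ref{pro: sparse} shows that in much of this range, excluding $K_{\col(G)-1,\Delta(G)}$ gains nothing.

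In Section~\ref{tightness} we show that both terms in Theorem~\ref{thm: main} are best possible.

\begin{thm}\label{thm: tight}
The following statements hold.\\
(i) If $\beta(G)\geq\tau(\Delta(G))$, then $\chi_{pc}(qG)=\beta(G)$ for every $q\geq\beta(G)-1$.\\
(ii) For each $D\geq 2$, there is a graph $G$ with $\Delta(G)=D$, $\beta(G)\leq\lceil 3D/2\rceil$, and $\chi_{pc}(G)=\tau(D)$.
\end{thm}

For $D\geq 2$ we have $\lceil 3D/2\rceil<\tau(D)$ unless $D=3$, so (ii) does not come from complete bipartite subgraphs. The examples are blow-ups of $C_7$.

In Section~\ref{equality} we find all graphs with $\chi_{pc}(G)=2\Delta(G)$. For $D\geq 3$, call a graph \emph{$D$-critical} if it is a copy of $K_{D,D}$. Call a graph \emph{$2$-critical} if it is a cycle whose length is congruent to $1$ modulo $3$.

\begin{thm}\label{thm: brooks}
Suppose $\Delta(G)=D\geq 2$. If $G$ has at least $2D-1$ components that are $D$-critical, then $\chi_{pc}(G)=2D$. Otherwise, $\chi_{pc}(G)\leq 2D-1$.
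\end{thm}

Together with Theorem~\ref{thm: two}, this settles the case of maximum degree 2.

\begin{cor}\label{cor: degreetwo}
Suppose $\Delta(G)=2$. Then $\chi_{pc}(G)=2$ if $G$ is as in Theorem~\ref{thm: two}, $\chi_{pc}(G)=4$ if $G$ contains at least three cycles of length $1$ modulo $3$, and $\chi_{pc}(G)=3$ otherwise. In particular, $\chi_{pc}(C_n)=3$ for all $n\geq 3$.
\end{cor}

The passage from independence complexes to proportional colorings is due to Grace and Mudrock~\cite{GM26}; Lemma~\ref{lem: transfer} is their argument with an error term. Our main new ingredient is the connectivity bound in Theorem~\ref{thm: conn}. Its closest predecessors concern Haxell's theorem~\cite{H01} that blocks of size $2\Delta(G)$ guarantee an independent transversal. Aharoni, Holzman, Howard, and Spr\"ussel~\cite{AH15} showed that for $\Delta(G)=D\geq 3$, blocks of size $2D-1$ suffice unless $G$ has $2D-1$ components $K_{D,D}$. Theorem~\ref{thm: brooks} is the proportional counterpart of their result. Haxell and Wdowinski~\cite{HW24} proved stability versions, in which a graph with blocks of size near $2D$ and no independent transversal has a subgraph resembling a disjoint union of complete bipartite graphs. From their work we borrow the idea of exploding an edge with the smallest neighborhood and counting the edges lost. To our knowledge, the threshold $\tau(D)$ is new for independent transversals too (see Corollary~\ref{cor: IT}).

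\section{A Connectivity Bound and Consequences}\label{upper}

For a simplicial complex $\C$, let $\kappa(\C)$ be its homotopical connectivity plus two. (The usual symbol is $\eta$, which we have reserved for colors.) Thus $\kappa(\C)=0$ if $\C$ has no vertices, $\kappa(\C)\geq 1$ otherwise, and $\kappa(\C)=\infty$ if $\C$ is contractible. We write $\C[U]$ for the subcomplex induced on $U$. For a graph $H$, $\kappa(H)$ means $\kappa$ of the complex of independent sets of $H$. For an edge $e=uv$ of $H$, let $N_H(e)=N_H(u)\cup N_H(v)$, a set that contains $u$ and $v$. \emph{Exploding} $e$ produces the graph $H*e=H-N_H(e)$. We use the following known facts.

\begin{itemize}
\item[(F1)] If $H$ has an isolated vertex, then its independence complex is a cone, so $\kappa(H)=\infty$.
\item[(F2)] The join of complexes $\C_1$ and $\C_2$ has $\kappa$ at least $\kappa(\C_1)+\kappa(\C_2)$ \cite[Lemma~2.2]{AB06}. In particular, $\kappa(H_1+H_2)\geq\kappa(H_1)+\kappa(H_2)$.
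\item[(F3)] For $q\in\N$, the faces of $\C$ with at most $q$ elements form a complex with $\kappa$ at least $\min\{\kappa(\C),q\}$ (see \cite[Corollary~4.12]{Ha02}).
\item[(F4)] For every edge $e$ of $H$, $\kappa(H)\geq\min\{\kappa(H-e),\kappa(H*e)+1\}$ (Meshulam~\cite{Me03}; see \cite[Theorem~13]{HW24} for this form).
\item[(F5)] Suppose the vertex set of $\C$ is partitioned into blocks, and $\kappa(\C[U])\geq i$ whenever $U$ is a union of $i$ blocks. Then some face of $\C$ has exactly one vertex in each block. This is the topological Hall theorem, which goes back to Aharoni and Haxell~\cite{AH00}; it is \cite[Theorem~4.5]{AB06} for a partition matroid.
\end{itemize}

For $k\in\N$, let $\sigma_k(G)$ be the maximum of $\sum_i(|V(B_i)|-k)$ over all families $\{B_i\}$ of pairwise vertex disjoint complete bipartite subgraphs of $G$. The empty family is allowed. So $\sigma_k(G)\geq 0$, with equality if $\beta(G)\leq k$, and $\sigma_k(H)\leq\sigma_k(G)$ for every subgraph $H$ of $G$.

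\begin{thm}\label{thm: conn}
Suppose $D,k\in\N$ and $4k\geq 7D-1$. Every graph $G$ with all degrees at most $D$ satisfies
\[
k\,\kappa(G)\geq |V(G)|-\sigma_k(G).
\]
\end{thm}

The proof has two stages. We first show that in a smallest counterexample, no two vertices have many common neighbors unless their neighborhoods are equal, and few vertices share a neighborhood. These properties are then used to find, in every subgraph, an explosion that removes few vertices or many edges.

\begin{proof}
Suppose $G$ is a counterexample with $|V(G)|+|E(G)|$ minimum. Let $n=|V(G)|$, $\sigma=\sigma_k(G)$, and $N=N_G$. Since $k\kappa(G)<n-\sigma$, we have $n\geq 1$, and $G$ has no isolated vertex by (F1). By minimality, each proper subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq: min}
k\kappa(H)\geq |V(H)|-\sigma_k(H)\geq |V(H)|-\sigma .
\end{equation}
In particular, $\kappa(G-e)>\kappa(G)$ for each edge $e$. So (F4) gives $\kappa(G)\geq\kappa(G*e)+1$, and hence
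\begin{equation}\label{eq: explode}
k\kappa(G*e)<n-\sigma-k\qquad\text{for each } e\in E(G).
\end{equation}
Let
\[
\gamma=\frac{D-1}{2}\qquad\text{and}\qquad\rho=\frac{D-3}{4}.
\]

\begin{claim}\label{cl: edge}
For each edge $e$ of $G$, the ends of $e$ have at most $\rho$ common neighbors, and no complete bipartite subgraph of $G$ has vertex set $N(e)$.
\end{claim}

Applying \eqref{eq: min} to $G*e$ and comparing with \eqref{eq: explode} gives
\[
|N(e)|-k>\sigma-\sigma_k(G*e)\geq 0.
\]
So $|N(e)|\geq k+1$, and the ends of $e$ have at most $2D-k-1\leq\rho$ common neighbors. A complete bipartite subgraph with vertex set $N(e)$ would be disjoint from $G*e$. It would give $\sigma\geq\sigma_k(G*e)+|N(e)|-k$, contrary to the displayed inequality. This proves Claim~\ref{cl: edge}.

\begin{claim}\label{cl: codegree}
If $N(u)\neq N(y)$, then $|N(u)\cap N(y)|\leq\gamma$.
\end{claim}

Since $\rho\leq\gamma$, we may assume that $u$ and $y$ are nonadjacent. By symmetry, we may also assume there is a $v\in N(u)-N(y)$. Then $y$ is a vertex of $H=G*uv$, and $|V(H)|\geq n-2D$. Let $j=|N(u)\cap N(y)|$, and let $e_1,\ldots,e_\ell$ be the edges of $H$ at $y$. As $N(u)$ has been deleted, $\ell\leq D-j$.

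Let $H_i=H-\{e_1,\ldots,e_{i-1}\}$. Then $\kappa(H_{\ell+1})=\infty$ by (F1), while $\kappa(H)$ is finite by \eqref{eq: explode}. So applying (F4) to $e_1,\ldots,e_\ell$ in turn yields an $i$ with $\kappa(H)\geq\kappa(H_i*e_i)+1$. Exploding $e_i$ deletes at most $\ell+D\leq 2D-j$ vertices. By \eqref{eq: explode} and \eqref{eq: min},
\[
n-\sigma-k>k\kappa(H)\geq (n-4D+j)-\sigma+k.
\]
Therefore $j\leq 4D-2k-1\leq\gamma$, which proves Claim~\ref{cl: codegree}.

\medskip
For $u\in V(G)$, let $T(u)=\{w\in V(G):N(w)=N(u)\}$.

\begin{claim}\label{cl: twins}
For each $u\in V(G)$, $|T(u)|\leq\gamma$. If $u$ lies in a triangle, then $|T(u)|\leq\rho$.
\end{claim}

Choose $v\in N(u)$. If every vertex of $N(u)$ had neighborhood $N(v)$, then $N(u)$ and $N(v)$ would be disjoint and completely joined, contrary to Claim~\ref{cl: edge}. So some $w\in N(u)$ has $N(w)\neq N(v)$. Since $T(u)\subseteq N(v)\cap N(w)$, Claim~\ref{cl: codegree} gives $|T(u)|\leq\gamma$. If $u$ lies in a triangle, take $v$ and $w$ to be its other two vertices and use Claim~\ref{cl: edge} instead. This proves Claim~\ref{cl: twins}.

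\medskip
For each subgraph $H$ of $G$, define
\[
\Phi(H)=\frac{3}{2}|V(H)|-\frac{|E(H)|}{D}.
\]

\begin{claim}\label{cl: potential}
If a subgraph $H$ of $G$ has an edge, then it has an edge $e$ with $\Phi(H)-\Phi(H*e)\leq k$.
\end{claim}

Choose $e=xy\in E(H)$ with $|N_H(e)|$ minimum. Let
\[
X=N_H(y)-N_H(x),\qquad Y=N_H(x)-N_H(y),\qquad Z=N_H(x)\cap N_H(y),
\]
and let $a,b,z$ be the respective sizes of these sets. We may assume $a\geq b$. Note that $a+z\leq D$ and $b+z\leq D$. Let $h$ be the number of edges of $H$ between $X$ and $Y$.

If $w\in Y\cup Z=N_H(x)$, then $|N_H(xw)|\geq a+b+z$ by the choice of $e$, so $w$ has at least $a$ neighbors in $H$ outside $Y\cup Z$. Thus at least $a(b+z)$ edges of $H$ have an end in $Y\cup Z$. In the same way, each vertex of $X$ has at least $b$ neighbors in $H$ outside $X\cup Z$. So at least $ab-h$ further edges join $X$ to vertices outside $X\cup Y\cup Z$. Exploding $e$ deletes all of these edges, and therefore
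\[
4D\bigl(\Phi(H)-\Phi(H*e)\bigr)\leq\Psi,\qquad\text{where}\qquad\Psi=6D(a+b+z)-8ab-4az+4h.
\]
Since $7D^2-D\leq 4Dk$, it suffices to show that $\Psi\leq 7D^2-D$.

First suppose $\min\{a,b+z\}\leq\gamma$. As $h\leq ab$, we have $\Psi\leq g(a,b+z)$, where $g(s,t)=6D(s+t)-4st$. The function $g$ is symmetric and increasing in each variable on $[0,D]^2$. So $\Psi\leq g(D,\gamma)=7D^2-D$.

From now on suppose $a>\gamma$ and $b+z>\gamma$. Let $t=|Y\cap T(y)|$ and $j=D-a$. Since $X\subseteq N(y)$, Claim~\ref{cl: codegree} shows that each vertex of $Y-T(y)$ has at most $\gamma$ neighbors in $X$. Hence
\begin{equation}\label{eq: h}
h\leq ta+(b-t)\gamma=b\gamma+t(a-\gamma).
\end{equation}

Suppose $z=0$. By Claim~\ref{cl: twins}, $t\leq\gamma$, so \eqref{eq: h} gives $4h\leq(2D-2)(a+b)-(D-1)^2$. Let $i=D-b$. The integers $i$ and $j$ satisfy $0\leq j\leq i<(D+1)/2$, so $2j\leq 8ij$ and $2i\leq D+1$. Thus
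\begin{align*}
\Psi&\leq(8D-2)(a+b)-8ab-(D-1)^2\\
&=7D^2-2D-1+2i+2j-8ij\leq 7D^2-D.
\end{align*}

Finally, suppose $z\geq 1$. Then $y$ lies in a triangle, so $t\leq\rho$ by Claim~\ref{cl: twins}. Now \eqref{eq: h} gives $4h\leq(2D-2)b+(D-3)(a-\gamma)$, and so
\[
\Psi\leq(8j-2)b+(7D-3)a+(2D+4j)z-\frac{(D-1)(D-3)}{2}.
\]
We have $1\leq z\leq j$, and $z\leq\rho$ by Claim~\ref{cl: edge}. It follows that $(8j-2)b\leq(8j-2)a$ and $(2D+4j)z\leq(D+4j)j+D\rho$. Substituting $a=D-j$, we obtain
\begin{align*}
\Psi&\leq 7D^2-5D+(2D+5)j-4j^2-\frac{(D-2)(D-3)}{4}\\
&\leq 7D^2-5D+\frac{(2D+5)^2}{16}-\frac{(D-2)(D-3)}{4}
=7D^2-5D+\frac{40D+1}{16}<7D^2-D.
\end{align*}
This proves Claim~\ref{cl: potential}.

\medskip
To finish, we show by induction on $|V(H)|+|E(H)|$ that $k\kappa(H)\geq\Phi(H)$ for every subgraph $H$ of $G$. If $H$ has no vertices, both sides are 0. If $H$ has vertices but no edges, (F1) applies. Otherwise, take $e$ from Claim~\ref{cl: potential}. By (F4) and induction,
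\[
k\kappa(H)\geq\min\{\Phi(H-e),\,\Phi(H*e)+k\}\geq\Phi(H).
\]
Since $|E(G)|\leq Dn/2$, we conclude that $k\kappa(G)\geq\Phi(G)\geq n$, a contradiction.
\end{proof}

We next turn connectivity into colorings, following~\cite{GM26}. The extra generality is needed in Section~\ref{equality}.

\begin{lem}\label{lem: transfer}
Suppose $L$ is a $k$-assignment for a graph with vertex set $V$. For each $c\in\mathcal{L}$, let $F_c$ be any graph with vertex set $V_c=\{v\in V:c\in L(v)\}$, and let $s_c\geq 0$ satisfy
\[
k\kappa(F)\geq|V(F)|-s_c\qquad\text{for every induced subgraph $F$ of $F_c$.}
\]
If $\sum_{c\in\mathcal{L}}s_c<k$, then there is a function $f$ with $f(v)\in L(v)$ for all $v\in V$ such that each $f^{-1}(c)$ is independent in $F_c$ and has size $\lfloor\eta_L(c)/k\rfloor$ or $\lceil\eta_L(c)/k\rceil$.
\end{lem}

\begin{proof}
For $c\in\mathcal{L}$, let $q_c=\lceil\eta_L(c)/k\rceil$, and let $R_c$ be a set of $kq_c-\eta_L(c)<k$ new elements, with these sets pairwise disjoint. Let $\Omega_c=(V_c\times\{c\})\cup R_c$. Let $F_c^+$ be the graph on $\Omega_c$ that is the disjoint union of a copy of $F_c$ on $V_c\times\{c\}$ and a complete graph on $R_c$. Let $\C_c$ consist of the independent sets of $F_c^+$ with at most $q_c$ elements, and let $\C$ be the join of all the $\C_c$.

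Suppose $U\subseteq\Omega_c$. Since $|R_c|<k$, we have $k\kappa(F_c^+[U\cap R_c])\geq|U\cap R_c|$. So $k\kappa(F_c^+[U])\geq|U|-s_c$ by (F2) and the hypothesis. As $kq_c=|\Omega_c|\geq|U|$, (F3) gives $k\kappa(\C_c[U])\geq|U|-s_c$. By (F2) again,
\begin{equation}\label{eq: join}
k\kappa(\C[U])\geq|U|-\sum_{c\in\mathcal{L}}s_c>|U|-k\qquad\text{for every } U\subseteq\Omega=\bigcup_{c\in\mathcal{L}}\Omega_c.
\end{equation}

Let $Q=\sum_c q_c$, so that $|\Omega|=kQ$. Partition $\Omega$ into $Q$ blocks of size $k$ by taking $\{(v,c):c\in L(v)\}$ for each $v\in V$ and dividing the remaining $k(Q-|V|)$ elements arbitrarily. By \eqref{eq: join}, a union $U$ of $i$ blocks has $\kappa(\C[U])>i-1$. So (F5) gives a face $I$ of $\C$ with exactly one element in each block. Since $|I|=Q$ and $|I\cap\Omega_c|\leq q_c$ for all $c$, we have $|I\cap\Omega_c|=q_c$ for all $c$.

Let $f(v)$ be the unique $c$ with $(v,c)\in I$. Then $f^{-1}(c)$ is independent in $F_c$ and has size $q_c-|I\cap R_c|$. Finally, $|I\cap R_c|\leq 1$, and $R_c=\emptyset$ when $k$ divides $\eta_L(c)$.
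\end{proof}

We can now prove Theorem~\ref{thm: main}, which we restate.

\begin{customthm}{\ref{thm: main}}
If $G$ has an edge, then $\chi_{pc}(G)\leq\max\{\beta(G),\tau(\Delta(G))\}$.
\end{customthm}

\begin{proof}
Let $k=\max\{\beta(G),\tau(\Delta(G))\}$. Then $\sigma_k(G)=0$, so Theorem~\ref{thm: conn} gives $k\kappa(F)\geq|V(F)|$ for every subgraph $F$ of $G$. Given a $k$-assignment $L$, apply Lemma~\ref{lem: transfer} with $F_c=G[V_c]$ and $s_c=0$. The resulting function is a proportional $L$-coloring.
\end{proof}

Theorem~\ref{thm: conn} also extends the result of~\cite{AH15} mentioned above, which is the case $k=2D-1$ of the following.

\begin{cor}\label{cor: IT}
Suppose $\Delta(G)=D\geq 1$, $k\geq\tau(D)$, and $\sigma_k(G)<k$. Then every partition of $V(G)$ into blocks of size at least $k$ has an independent transversal.
\end{cor}

\begin{proof}
If $U$ is a union of $i$ blocks, then $k\kappa(G[U])\geq ki-\sigma_k(G)>k(i-1)$. Apply (F5).
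\end{proof}

\section{Tightness}\label{tightness}

Our lower bounds come from partitions without independent transversals, through the following lemma of Mudrock.

\begin{lem}[\cite{M26}]\label{lem: obstruct}
Let $k\geq 2$. If some partition of $V(G)$ into at least two blocks of size $k$ has no independent transversal, then $\chi_{pc}(G)>k$.
\end{lem}

We build such partitions with a lemma of Haxell and Wdowinski, whose method generalizes the construction of Szab\'o and Tardos~\cite{ST06}.

\begin{lem}[\cite{HW24,HW24b}]\label{lem: merge}
Let $\mathcal{P}_1$ and $\mathcal{P}_2$ be vertex partitions of disjoint graphs $H_1$ and $H_2$, neither having an independent transversal. Remove one block of $\mathcal{P}_1$ and distribute its vertices arbitrarily among the blocks of $\mathcal{P}_2$. The resulting partition of $V(H_1+H_2)$ has no independent transversal.
\end{lem}

\begin{lem}\label{lem: grow}
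Suppose $k\geq 2$, $p\geq 1$, and $\{W_0,\ldots,W_p\}$ is a partition of $V(H)$ with no independent transversal. If $|W_i|\leq k$ for all $i$ and $|V(H)|>pk$, then $\chi_{pc}(qH)>k$ for some $q\in\N$.
\end{lem}

\begin{proof}
Let $r=|V(H)|-pk\geq 1$. We maintain a disjoint union of copies of $H$ and a partition of it with no independent transversal. The partition has special blocks $Z_0,\ldots,Z_p$ with $|Z_i|\geq|W_i|$, and all other blocks have size $k$. Start with one copy of $H$ and $Z_i=W_i$.

Suppose $|Z_i|<k$ for some $i$. Add a new copy of $H$ with blocks $W_0',\ldots,W_p'$, and distribute $Z_i$ among them as in Lemma~\ref{lem: merge}. First bring each $W_j'$ with $j\neq i$ up to size $k$. This takes $\sum_{j\neq i}(k-|W_j|)=|W_i|-r\leq|Z_i|$ vertices. Then add the rest to $W_i'$, which becomes the new $Z_i$. The size of $Z_i$ has increased by $r$.

Eventually all blocks have size at least $k$. Deleting vertices so that each has size exactly $k$ leaves a subgraph to which Lemma~\ref{lem: obstruct} applies.
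\end{proof}

For $w_1,\ldots,w_7\in\N$, let $B(w_1,\ldots,w_7)$ be the graph made of disjoint independent sets $S_1,\ldots,S_7$ with $|S_i|=w_i$ and all edges between $S_i$ and $S_{i+1}$ (indices modulo 7). Since $C_7$ has no 4-cycle, every complete bipartite subgraph has one side within a single $S_i$. Thus
\begin{equation}\label{eq: beta}
\beta(B(w_1,\ldots,w_7))=\max_i\,(w_{i-1}+w_i+w_{i+1}).
\end{equation}
Moreover, the partition
\begin{equation}\label{eq: blocks}
\{S_1\cup S_3,\ \ S_5\cup S_7,\ \ S_2\cup S_4\cup S_6\}
\end{equation}
has no independent transversal. Indeed, a vertex of $S_2$ is adjacent to the whole first block, and a vertex of $S_6$ to the whole second block. A vertex of $S_4$ forces the other two vertices into $S_1$ and $S_7$, where they are adjacent.

\begin{proof}[Proof of Theorem~\ref{thm: tight}]
For (i), Theorem~\ref{thm: main} gives $\chi_{pc}(qG)\leq\beta(G)$. Also, $qG$ contains $(a+b-1)K_{a,b}$ for some $a,b$ with $a+b=\beta(G)$, so equality holds by Theorem~\ref{thm: Kab}.

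For (ii), let $w_1=w_4=w_7=\lceil D/2\rceil$ and $w_2=w_3=w_5=w_6=\lfloor D/2\rfloor$, and let $B=B(w_1,\ldots,w_7)$. Then $\Delta(B)=D$, $|V(B)|=\lfloor 7D/2\rfloor$, and $\beta(B)\leq\lceil 3D/2\rceil$ by \eqref{eq: beta}. Let $k=\tau(D)-1$. Since $\tau(D)=\lceil|V(B)|/2\rceil$, we have $|V(B)|>2k$. Since $D\geq 2$, we have $3D/2+1\leq(7D+2)/4$, and so $\lfloor 3D/2\rfloor\leq k$. The blocks in \eqref{eq: blocks} have sizes $D$, $D$, and $\lfloor 3D/2\rfloor$. So Lemma~\ref{lem: grow} gives a $q$ with $\chi_{pc}(qB)\geq\tau(D)$. As $\beta(qB)\leq k+1=\tau(D)$, equality holds by Theorem~\ref{thm: main}.
\end{proof}

The same construction shows that for sparse graphs, the bound of Theorem~\ref{thm: GM} can be attained without a complete bipartite subgraph of that order.

\begin{pro}\label{pro: sparse}
For all integers $d$ and $D$ with $2\leq d\leq D/2+1$, there is a graph $G$ with $\Delta(G)=D$, $\col(G)=d+1$, $\beta(G)=D+d-1$, and $\chi_{pc}(G)=D+d$.
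\end{pro}

\begin{proof}
Let $B=B(D-1,1,1,D-1,d-1,1,d-1)$. The vertices in $S_1,\ldots,S_7$ have degrees $d,D,D,d,D,2d-2,D$, respectively. So $\Delta(B)=D$ and the minimum degree is $d$. Deleting $S_1\cup S_4$ leaves a forest, so $\col(B)=d+1$. Let $k=D+d-1$. Then $\beta(B)=k$ by \eqref{eq: beta}, and $|V(B)|=2k+1$. The blocks in \eqref{eq: blocks} have sizes $D$, $2d-2$, and $D+1$, all at most $k$. By Lemma~\ref{lem: grow} and Theorem~\ref{thm: GM}, $\chi_{pc}(qB)=D+d$ for some $q$.
\end{proof}

\section{Graphs with $\chi_{pc}(G)=2\Delta(G)$}\label{equality}

We first record what a $D$-critical component costs in connectivity.

\begin{lem}\label{lem: critical}
Let $D\geq 2$. If $F$ has all degrees at most $D$ and exactly $s$ of its components are $D$-critical, then $(2D-1)\kappa(F)\geq|V(F)|-s$.
\end{lem}

\begin{proof}
If $D\geq 3$, then $4(2D-1)\geq 7D-1$. A complete bipartite subgraph of $F$ with more than $2D-1$ vertices is a component $K_{D,D}$, so $\sigma_{2D-1}(F)=s$ and Theorem~\ref{thm: conn} applies.

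The case $D=2$ is well known, and we include the argument. By (F2), it suffices to treat paths and cycles. Deleting an end edge of a path isolates a vertex, and exploding it removes at most three vertices and leaves a path or nothing. So $3\kappa(P_n)\geq n$ by (F1), (F4), and induction. Applying (F4) to an edge of $C_n$ now gives $3\kappa(C_n)\geq\min\{n,(n-4)+3\}=n-1$. Unless 3 divides $n-1$, this implies $3\kappa(C_n)\geq n$.
\end{proof}

Lemmas~\ref{lem: transfer} and~\ref{lem: critical} are not enough on their own, since a single critical component may contribute to $s_c$ for as many as $2D-1$ colors $c$. However, when several colors are common to all the lists of a component, conflicts among them can be repaired afterwards.

\begin{customthm}{\ref{thm: brooks}}
Suppose $\Delta(G)=D\geq 2$. If $G$ has at least $2D-1$ components that are $D$-critical, then $\chi_{pc}(G)=2D$. Otherwise, $\chi_{pc}(G)\leq 2D-1$.
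\end{customthm}

\begin{proof}
Let $k=2D-1$, and write ``critical'' for ``$D$-critical.'' First suppose $G$ has at least $k$ critical components. By Theorem~\ref{thm: GM}, $\chi_{pc}(G)\leq 2D$, and for $D\geq 3$ equality follows from Theorem~\ref{thm: Kab}.

For $D=2$ we use a construction of the kind found in~\cite{AH15,HW24b}. Partition a cycle $v_1v_2\cdots v_{3m+1}$ into the blocks
\[
\{v_1,v_3\},\qquad\{v_{3i-1},v_{3i+1},v_{3i+3}\}\ \ (i\in[m-1]),\qquad\{v_{3m-1},v_{3m+1}\}.
\]
Suppose $I$ is an independent transversal. The last block shows that $v_{3m}\notin I$. For $i\in[m-1]$, $v_{3i}\in I$ forces $v_{3i+3}\in I$. So $I$ contains no $v_{3i}$. Then $v_1\in I$, which successively forces $v_4,v_7,\ldots,v_{3m+1}\in I$, a contradiction. Now partition three critical components in this way. Use Lemma~\ref{lem: merge} to distribute one block of size 2 from the first cycle between the two blocks of size 2 in the second, one vertex to each. Do the same with the other block of size 2 and the third cycle. All blocks now have size 3, so $\chi_{pc}(G)>3$ by Lemma~\ref{lem: obstruct}.

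Now suppose $G$ has fewer than $k$ critical components, and let $L$ be a $k$-assignment for $G$. Each critical component $K$ has $km_K+1$ vertices for some $m_K\in\N$, and $m_K=1$ if $D\geq 3$. Let $J_K=\bigcap_{v\in V(K)}L(v)$, and call $K$ \emph{flexible} if $|J_K|\geq 2$. In each flexible $K$ choose a vertex $v_K$, and for each $c\in J_K$ replace $c$ by a new color $c_K$ in the lists of all vertices of $K-v_K$. Call the resulting $k$-assignment $L'$. Note that $\eta_{L'}(c_K)=km_K$.

We apply Lemma~\ref{lem: transfer} to $L'$. For a new color $c_K$, let $F_{c_K}$ be edgeless and let $s_{c_K}=0$. For an old color $c$, let $F_c$ be the subgraph of $G$ induced by $\{v:c\in L'(v)\}$, and let $s_c$ be the number of critical components of $G$ contained in $F_c$. Critical graphs are $D$-regular, so a critical component of a subgraph of $F_c$ is a component of $G$. Hence Lemma~\ref{lem: critical} gives the required connectivity bound. A flexible component is contained in $F_c$ for no old color $c$, and any other critical component is contained in $F_c$ for at most one. So $\sum_c s_c<k$.

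Let $f'$ be the function given by Lemma~\ref{lem: transfer}, and obtain $f$ from $f'$ by changing each $c_K$ back to $c$. The color $c_K$ is used exactly $m_K$ times by $f'$. So for each old color $c$, writing $M_c$ for the sum of $m_K$ over the flexible $K$ with $c\in J_K$, we have
\[
|f^{-1}(c)|=|f'^{-1}(c)|+M_c\qquad\text{and}\qquad\eta_L(c)=\eta_{L'}(c)+kM_c.
\]
Thus the color classes of $f$ have the sizes required of a proportional $L$-coloring. Also, an edge can be monochromatic under $f$ only if it lies in a flexible $K$ and its ends have a color in $J_K$.

Fix a flexible $K$. Let $m=m_K$, $j=|J_K|$, and $W=\{v\in V(K):f(v)\in J_K\}$. Each color in $J_K$ is used exactly $m$ times on $W$, except that one is used $m+1$ times if $v_K\in W$. We claim that $K[W]$ has an equitable $j$-coloring.
\begin{itemize}
\item If $D\geq 3$, then $|W|\in\{j,j+1\}$. When $|W|=j$, use distinct colors. When $|W|=j+1\geq 3$, two vertices of $W$ lie in the same partite set of $K$, and we let only these two share a color.
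\item If $D=2$ and $j=2$, then $|W|\leq 2m+1<|V(K)|$. So $K[W]$ is a spanning subgraph of a path, which we color alternately.
\item If $D=2$ and $j=3$, then $W=V(K)$, and we color the cycle $1,2,3,\ldots,1,2,3,2$.
\end{itemize}
The classes of this coloring have the same sizes as the classes of $f$ on $W$. Since $J_K$ is contained in every list of $K$, we can recolor $W$ properly from $J_K$ without changing how often any color is used. No vertex of $K-W$ has a color in $J_K$, and $K$ is a component of $G$, so no new conflict arises. Doing this in every flexible component gives a proportional $L$-coloring of $G$.
\end{proof}

Corollary~\ref{cor: degreetwo} is immediate from Theorems~\ref{thm: two} and~\ref{thm: brooks}. We also obtain the sharp bound for connected graphs.

\begin{cor}
For each $D\geq 2$, the largest proportional choice number of a connected graph with maximum degree $D$ is $2D-1$.
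\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm: brooks}. For the lower bound, $\chi_{pc}((2D-2)K_{D-1,D})=2D-1$ by Theorem~\ref{thm: Kab}. Each component of this graph has $D\geq 2$ vertices of degree $D-1$. So the components can be linked in a chain by a matching on such vertices, keeping the maximum degree equal to $D$.
\end{proof}

We close with a question in the spirit of Reed's conjecture on the chromatic number. The graphs in Proposition~\ref{pro: sparse}, and those in Theorem~\ref{thm: tight}(ii) with $D$ even, attain the proposed bound.

\begin{ques}
Does every graph $G$ with an edge satisfy
$\chi_{pc}(G)\leq\left\lceil\tfrac12\bigl(\beta(G)+\Delta(G)+\col(G)-1\bigr)\right\rceil$?
\end{ques}

\end{document}
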